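# Linear variance of the longest common subsequence with sparse long blocks: a short unconditional proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amsalu, Houdré and Matzinger showed that the length of the longest common subsequence of two random words has linear variance when long constant blocks are sparsely inserted into one of them, assuming that the mean LCS curve is differentiable at its maxima. We give a short, self-contained proof. It needs no differentiability assumption, and it also determines how the variance depends on the block length.

## 1. Introduction

Write $L(x,y)$ for the length of a longest common subsequence (LCS) of the words $x$ and $y$. Fix $k\ge2$. A *random word* has independent letters, uniform on $\{0,\dots,k-1\}$.

**The model.** Let $X^*$ and $Y$ be random words of length $n=mD$, where $D\ge3$. Divide the positions of $X^*$ into $m$ consecutive *cells* of length $D$. In each cell fix an interval of $\ell$ positions, called its *slot*. Let $Z_1,\dots,Z_m$ be Bernoulli variables with parameter $p\in(0,1)$, and let $\xi_1,\dots,\xi_m$ be random letters with arbitrary laws. All these objects are independent. The word $X$ is obtained from $X^*$ by filling the $i$-th slot with the letter $\xi_i$ whenever $Z_i=1$.

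**Theorem.** *There are positive constants $\kappa=\kappa(k)$ and $K=K(k,p)$ such that, if*
$$K\sqrt{D\log D}\le \ell\le D/K,$$
*then for every $m\ge1$,*
$$\tfrac14\,p(1-p)\,\kappa^2\,\ell^2m\ \le\ \operatorname{Var}L(X,Y)\ \le\ \ell^2m .$$

Take $D=2d$, centred slots, and $\ell=d^\beta+O(1)$ with $\frac12<\beta<1$. The hypothesis then holds for all $d\ge d_1(k,p,\beta)$, so $\operatorname{Var}L(X,Y)=\Theta(n)$ for each such $d$. This is the main theorem of Amsalu, Houdré and Matzinger [3, Theorem 2.1].

**Previous results.** For i.i.d. words, Steele [12] proved a linear upper bound on the variance. Linear lower bounds are known for some asymmetric letter distributions, for example [5, 11]. To my knowledge the uniform i.i.d. case is open, and it is not treated here.

For the block model, the only earlier proof I know is that of [3]. It assumes that the mean LCS curve is differentiable at its maxima, or satisfies a related condition on its one-sided derivatives. It uses:

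- the one-block theorems of the companion paper [4], which treat two letters and larger alphabets separately, and an extension of them to words of unequal lengths;
- Alexander's approximation theory for subadditive functions [2];
- exponential estimates showing that most cells are well behaved in every optimal alignment;
- a coupling and local reverse-Lipschitz argument adapted from [5, 11].

**What is new.** The proof below uses none of these results. One covariance identity replaces the coupling. One deterministic inequality (Lemma 3), valid for every alphabet and every cell, replaces the one-block theorems and the sorting of cells into good and bad ones. The rate of convergence that we need is proved directly (Lemma 1). The only non-elementary tool is the bounded differences inequality.

The result is also stronger. The differentiability assumption is removed, and the variance is shown to have order $nd^{2\beta-1}$ uniformly in $n$ and $d\ge d_1$.

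We keep from [3, 4] the idea of turning a block back into random letters and estimating the gain through the slopes of the limit shape. The count of all ways to cut $Y$ is as in [3, 10]. Other credits are given where they apply.

## 2. Preliminaries

**Bounded differences.** Let $f$ be a function of finitely many independent random variables, and suppose that changing the $j$-th variable changes $f$ by at most $c_j$. Then, for real $\lambda$,
$$\operatorname{Var}f\le\tfrac14\sum_j c_j^2,\qquad \log \mathbb E\,e^{\lambda(f-\mathbb Ef)}\le\tfrac{\lambda^2}{8}\sum_j c_j^2 \tag{1}$$
(see [6, Corollary 3.2 and §6.1]). If $f_1,\dots,f_M$ are such functions of $q$ variables, with all $c_j\le c$, it follows that
$$\mathbb E\max_{i\le M}\,(f_i-\mathbb Ef_i)\le c\sqrt{\tfrac12\, q\log M}. \tag{2}$$
Indeed, by Jensen's inequality the left side is at most $(\log M)/\lambda+\lambda qc^2/8$ for every $\lambda>0$.

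**The limit shape.** Let $\mu(s,t)$ be the expected LCS length of independent random words of lengths $s$ and $t$. The function $\mu$ is symmetric, and it is nondecreasing and 1-Lipschitz in each variable. Concatenating words shows that it is superadditive. By Fekete's lemma and the Lipschitz property, the limit
$$G(s,t)=\lim_{h\to\infty}\mu(\lfloor hs\rfloor,\lfloor ht\rfloor)/h$$
exists for all real $s,t\ge0$, and $\mu\le G$ at integer points. The function $G$ inherits the properties just listed. It is homogeneous of degree one, hence concave. The mean LCS curve of [3] is $q\mapsto G(1-q,1+q)$.

Put $\gamma=G(1,1)$. Since $2G(s,t)=G(s,t)+G(t,s)\le G(s+t,s+t)$, the *defect*
$$\delta(s,t):=\tfrac\gamma2(s+t)-G(s,t)$$
is nonnegative.

Call $(a,b)\in[0,1]^2$ a *majorant* if $G(s,t)\le as+bt$ for all $s,t\ge0$. Say that it *touches* at the points where equality holds. For example, $(\gamma/2,\gamma/2)$ is a majorant.

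Every point has a touching majorant. At an interior point, take a supporting plane of the concave function $G$. It passes through the origin by homogeneity, and its slopes lie in $[0,1]$ by monotonicity and the Lipschitz property. At a point on an axis, take a limit of such planes.

## 3. Three lemmas on the limit shape

Let $\varphi(u)=\sqrt{u\log u}$. Bounds of the following kind are due to Alexander [1, 2]. Our proof uses Burago's idea of cutting a path and reassembling it into two halves ([7]; see also [13]).

**Lemma 1.** *There is an absolute constant $C$ such that $\mu(s,t)\ge G(s,t)-C\varphi(s+t)$ for all integers $s,t\ge0$ with $s+t\ge2$.*

*Proof.* Put $u=s+t$. Take independent random words $x,y$ of lengths $2s,2t$, and an optimal alignment of them. Merge $x$ and $y$ into one list of $2u$ letters, keeping the order of each word and making each matched pair adjacent.

Slide a window of $u$ entries from the first half of the list to the second. The number of letters of $x$ in the window changes by at most one per step, and its first and last values sum to $2s$. So some window contains exactly $s$ letters of $x$ and $t$ letters of $y$. Its two ends split the words as $x=x_1x_2x_3$ and $y=y_1y_2y_3$, and they separate at most two matched pairs. Thus
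$$L(x,y)\le L(x_2,y_2)+L(x_1x_3,y_1y_3)+2 .$$

There are at most $(s+1)(t+1)\le u^2$ possible values of $(|x_1|,|y_1|)$. For each fixed value, the sum of the two LCS lengths on the right has mean $2\mu(s,t)$, and it changes by at most 1 when one letter changes. By (2),
$$\mu(2s,2t)-2\mu(s,t)\le 2+\sqrt2\,\varphi(u)\le4\varphi(u).$$
Apply this at $(2^js,2^jt)$, divide by $2^{j+1}$, and sum over $j\ge0$. The left sides telescope, giving
$$G(s,t)-\mu(s,t)\le\sum_{j\ge0}2^{1-j}\varphi(2^ju)\le2\varphi(u)\sum_{j\ge0}2^{-j/2}\sqrt{j+1}.\qquad\blacksquare$$

The next lemma takes the place of the differentiability assumption. Part (ii) is a first-moment bound in the style of Chvátal and Sankoff [8]. Both parts use the greedy embedding of a given word into a random word: each new letter of the random word advances the embedding with probability $1/k$, independently of the past.

**Lemma 2.**

(i) *Every majorant other than $(1,0)$ satisfies $a+kb>1$.*

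(ii) *If $t<ks$, then $G(s,t)<s$.*

*Proof.* (i) Fix $j\ge2$ and align two independent infinite random words $x,y$ in rounds. In a round, take the word $w$ formed by the next $j$ letters of $x$, and read letters of $y$ until $w$ is greedily embedded. This takes $kj$ letters on average.

Make one exception. If $w=10^{j-1}$ and the first $j-1$ letters read from $y$ are all $0$, match these zeros with those of $w$ and end the round. This happens with probability $\varepsilon=k^{1-2j}$. It loses one match. It saves $kj$ letters of $y$ on average, because the greedy embedding had made no progress.

The rounds are i.i.d. Each uses $j$ letters of $x$, and on average it uses $kj(1-\varepsilon)$ letters of $y$ and makes $j-\varepsilon$ matches. The law of large numbers gives $G(j,kj(1-\varepsilon))\ge j-\varepsilon$. Hence every majorant satisfies
$$a+kb-1\ge\varepsilon\,(kb-1/j).$$
If $b>0$, the right side is positive for large $j$. If $b=0$, letting $j\to\infty$ gives $a=1$.

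(ii) By homogeneity take $s=1$. Let $\max(\frac12,\frac tk)<\theta<1$, and let $x,y$ be independent random words of lengths $h$ and $\lfloor ht\rfloor$. A union bound over the subsequences of $x$, followed by Hoeffding's inequality, gives
$$\mathbb P\big(L(x,y)\ge\theta h\big)\le\binom h{\lceil\theta h\rceil}\,\mathbb P\big(\mathrm{Bin}(\lfloor ht\rfloor,\tfrac1k)\ge\theta h\big)\le\exp\Big(hH(\theta)-\tfrac{2h}{k}\big(\theta-\tfrac tk\big)^2\Big),$$
where $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Since $H(\theta)\to0$ as $\theta\to1$, we can fix $\theta<1$ so that this bound tends to $0$ as $h\to\infty$. Then $G(1,t)\le\theta<1$. $\blacksquare$

The left side of the next inequality represents the gain from restoring one block, when its cell is aligned with $t$ letters of $Y$ and the block itself with $v$ of them.

**Lemma 3.** *There is $\kappa=\kappa(k)\in(0,1]$ such that, whenever $0<\ell\le D$ and $0\le v\le t$,*
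$$G(D,t)-G(D-\ell,t-v)-\min(\ell,v/k)\ \ge\ \kappa\ell-\frac\ell D\,\delta(D,t).$$

*Proof.* For a majorant put $\rho(a,b)=\min(a,\,a+kb-1)$. This is nonnegative by Lemma 2(i). Consider the compact set of all $(s,t,a,b)$ such that $s,t\ge0$, $s+t=1$, and $(a,b)$ is a majorant touching at $(s,t)$. We claim that $\rho(a,b)+\delta(s,t)>0$ on this set.

Suppose that $\rho(a,b)=0$. If $a+kb=1$, then $(a,b)=(1,0)$ by Lemma 2(i). If $a=0$, the same lemma applied to the majorant $(b,0)$ gives $b=1$. So $G(s,t)$ equals $s$ or $t$. By Lemma 2(ii) and symmetry, this forces $G(s,t)\le1/(k+1)$. On the other hand, Lemma 2(i) applied to $(\gamma/2,\gamma/2)$ gives $\gamma/2>1/(k+1)$. Hence $\delta(s,t)>0$, which proves the claim.

By compactness, $\rho+\delta\ge\kappa$ on this set for some $\kappa\in(0,1]$. Now let $(a,b)$ touch at $(D,t)$. By homogeneity,
$$\rho(a,b)\ge\kappa-\frac{\delta(D,t)}{D+t}\ge\kappa-\frac{\delta(D,t)}{D}.$$
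Put $z=\min(\ell,v/k)$, so that $v\ge kz$. Since $(a,b)$ touches at $(D,t)$ and bounds $G$ at $(D-\ell,t-v)$, the left side in the lemma is at least
$$a\ell+bv-z\ \ge\ a(\ell-z)+(a+kb-1)z\ \ge\ \ell\,\rho(a,b).\qquad\blacksquare$$

## 4. Proof of the theorem

Take $\kappa$ from Lemma 3 and set $K=(6C+20)/(p\kappa)$. Write
$$\Lambda=L(X,Y),\qquad N=\sum_iZ_i,\qquad \eta=\varphi(D).$$
Since $(\log u)/u$ decreases for $u\ge3$, we have $\varphi(u)\le u\eta/D$ for $u\ge D$.

**Upper bound.** Each of the $2n$ letters of $X^*$ and $Y$ affects $\Lambda$ by at most 1, and each pair $(Z_i,\xi_i)$ affects it by at most $\ell$. By (1) and $\ell^2\ge D$,
$$\operatorname{Var}\Lambda\le\tfrac14(2n+m\ell^2)\le m\ell^2.$$

**Lower bound. Step 1: a covariance identity.** Let $X^{(i)}$ be the word obtained by setting $Z_i$ to $0$, and let $\Delta_i=L(X^{(i)},Y)-\Lambda$. The variable $L(X^{(i)},Y)$ is independent of $Z_i$, and $\Delta_i=0$ unless $Z_i=1$. Therefore
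$$\operatorname{Cov}(\Lambda,Z_i)=-\mathbb E[(Z_i-p)\Delta_i]=-(1-p)\,\mathbb E\Delta_i .$$
By the Cauchy–Schwarz inequality,
$$\operatorname{Var}\Lambda\ge\frac{\operatorname{Cov}(\Lambda,N)^2}{\operatorname{Var}N}=\frac{1-p}{pm}\Big(\mathbb E\sum_i\Delta_i\Big)^2 .$$
(This is the classical Cramér–Rao argument. Related variance bounds are applied to the LCS in [9].) It remains to prove that
$$\mathbb E\sum_i\Delta_i\ge\tfrac12\,p\kappa\ell m. \tag{3}$$

**Step 2: cutting $Y$.** Let $P_i$ be the word in the $i$-th cell of $X^*$. Write the word in the $i$-th cell of $X$ as $A_iB_iA_i'$, where $B_i$ occupies the slot. A *cut* $\sigma$ is a choice of positions that splits $Y$ into $3m$ consecutive, possibly empty, pieces:
$$Y=W_1\cdots W_m,\qquad W_i=U_iV_iU_i'.$$
The number of cuts is at most $\binom{n+3m}{3m}\le(D+3)^{3m}\le D^{6m}$. For each cut define
$$g_i(\sigma)=L(P_i,W_i)-L(A_i,U_i)-L(B_i,V_i)-L(A_i',U_i'),$$
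$$S(\sigma)=\sum_iL(P_i,W_i),\qquad F(\sigma)=\sum_iZ_i\,g_i(\sigma)-\frac\ell D\,S(\sigma).$$
The term in $S$ is there to cancel the defect in Lemma 3.

An optimal alignment of $X$ and $Y$ gives a random cut $\sigma^*$ for which
$$\Lambda=\sum_i\big[L(A_i,U_i)+L(B_i,V_i)+L(A_i',U_i')\big].$$
Realigning only the $i$-th cell shows that $\Delta_i\ge Z_i\,g_i(\sigma^*)$. Hence
$$\sum_i\Delta_i\ge F(\sigma^*)+\frac\ell D\,S(\sigma^*). \tag{4}$$
The words $X$ and $X^*$ differ in at most $m\ell$ places, so $S(\sigma^*)\ge\Lambda-m\ell\ge L(X^*,Y)-2m\ell$. By Lemma 1 and $\varphi(2n)\le2m\eta$,
$$\mathbb E\,S(\sigma^*)\ge\gamma n-2Cm\eta-2m\ell. \tag{5}$$

**Step 3: a fixed cut.** Let $\mathbb E'$ denote expectation given all the pairs $(Z_i,\xi_i)$. Fix a deterministic cut $\sigma$, and put $t_i=|W_i|$ and $v_i=|V_i|$.

Suppose that $Z_i=1$. Then $L(B_i,V_i)$ is at most $\ell$, and at most the number of occurrences of $\xi_i$ in $V_i$. Its conditional mean is therefore at most $\min(\ell,v_i/k)$. By superadditivity, the conditional mean of $L(A_i,U_i)+L(A_i',U_i')$ is at most $G(D-\ell,t_i-v_i)$. Since $\mathbb E'L(P_i,W_i)=\mu(D,t_i)$, Lemmas 1 and 3 give
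$$\mathbb E'g_i(\sigma)\ge\kappa\ell-\frac\ell D\,\delta(D,t_i)-C\varphi(D+t_i).$$

Because $\sum_i(D+t_i)=2n$, we also have
$$\sum_i\varphi(D+t_i)\le2m\eta,\qquad \mathbb E'S(\sigma)\le\sum_iG(D,t_i)=\gamma n-\sum_i\delta(D,t_i).$$
Insert these bounds into the definition of $F$. The defects contribute $\frac\ell D\sum_i(1-Z_i)\,\delta(D,t_i)\ge0$. So for every cut,
$$\mathbb E'F(\sigma)\ge\kappa\ell N-\gamma\ell m-2Cm\eta. \tag{6}$$

**Step 4: the optimal cut.** Changing one of the $2n$ letters of $X^*$ and $Y$ changes each $F(\sigma)$ by at most 3. Applying (2) conditionally to the functions $-F(\sigma)$ gives
$$\mathbb E'\max_\sigma\big(\mathbb E'F(\sigma)-F(\sigma)\big)\le3\sqrt{6nm\log D}\le8m\eta .$$
Together with (6) and $\mathbb EN=pm$, this yields
$$\mathbb E\,F(\sigma^*)\ge p\kappa\ell m-\gamma\ell m-(2C+8)m\eta .$$
Substitute this and (5) into (4). The terms $\gamma\ell m$ cancel, and using $\ell\le D$ we obtain
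$$\mathbb E\sum_i\Delta_i\ \ge\ \ell m\Big(p\kappa-(3C+8)\frac\eta\ell-\frac{2\ell}D\Big)\ \ge\ \ell m\Big(p\kappa-\frac{3C+10}K\Big)=\tfrac12\,p\kappa\ell m .$$
This is (3), and the theorem is proved. $\blacksquare$
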